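\documentclass[reqno, eucal]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Rm}{{\mathscr R}}
\newcommand{\Sm}{{\mathscr S}}
\newcommand{\Qm}{{\mathscr Q}}
\newcommand{\hR}{\widehat{\mathscr R}}
\newcommand{\hS}{\widehat{\mathscr S}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hchi}{\widehat{\chi}}
\newcommand{\oa}{{\bf a}}
\newcommand{\ok}{{\bf k}}
\newcommand{\oh}{{\bf h}}
\newcommand{\od}{{\bf d}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Tetrahedron equation and elliptic quantum $R$ matrices}
\author{Claude}
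\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We construct a new solution to the tetrahedron equation.
It acts on the tensor cube of a Fock space of infinitely many
$q$-oscillators, splits into finite blocks, and contains the known
$q$-oscillator solution as its degree zero part.
Reducing the accompanying $L$ operators by the trace or by boundary vectors
gives solutions to the dynamical Yang-Baxter equation that are
elliptic in the spectral parameter.
This lifts the five trigonometric families formulated by Kuniba and Okado
to the elliptic level. In particular it gives a three dimensional origin to
Felder's $R$ matrix for every $gl_n$.

\section{Introduction}\label{sec:1}

The tetrahedron equation \cite{Zam}
\begin{equation}\label{TE}
\Rm_{124}\Rm_{135}\Rm_{236}\Rm_{456}=\Rm_{456}\Rm_{236}\Rm_{135}\Rm_{124}
\end{equation}
governs integrability in three dimensions (3d) as the Yang-Baxter equation
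does in two. The two equations are linked by a reduction.
One stacks $n$ copies of a solution along the third direction and closes the
stack by a trace or by a pair of boundary vectors.
The result solves the Yang-Baxter equation for every $n$.
For the $q$-oscillator solution \cite{KV,BS}, known as the 3d $R$,
and for its fermionic companion the 3d $L$, the outcome is well understood.
The trace gives $R$ matrices of $U_q(A^{(1)}_{n-1})$ \cite{BS}.
The boundary vectors give those for the spin representations of types
$B^{(1)}_n, D^{(1)}_n, D^{(2)}_{n+1}$ \cite{KS} and for the $q$-oscillator
representations of types $C^{(1)}_n, A^{(2)}_{2n}, D^{(2)}_{n+1}$ \cite{KO1,KO2}.
Mixing the two kinds of layers leads to quantum superalgebras \cite{KOS}.
See \cite{Ku2} for an account.

In \cite{KO1} Kuniba and Okado arranged these constructions into five families
and asked for the general picture behind the 2d-3d connection.
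One part of that picture has been missing.
Every $R$ matrix in the above list is trigonometric, whereas the 2d theory
has an elliptic level above the trigonometric one.
Elliptic functions do occur in 3d, for instance in \cite{BMOS}.
However, we know of no solution to (\ref{TE}) in the literature that accounts for
the $R$ matrices of elliptic quantum groups \cite{Fe} of all ranks.

In this paper we construct such a solution for the face type.
We replace the single oscillator by a line of oscillators labeled by $r\in\Z$,
and put those with $r<0$ in the anti-Fock representation, as in a Dirac sea.
The resulting space $\hF$ has a charge $\oh$ and a degree $\od$.
Our first result, Theorem \ref{th:3d}, is a solution $\hR$ to (\ref{TE})
on $\hF^{\otimes 3}$ whose degree zero part is the 3d $R$.
It comes with bosonic and fermionic $L$ operators and with two boundary vectors.
The equation (\ref{TE}) holds for $\hR$ in its ordinary form, but the
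$RLLL$ relation acquires a dynamical shift from the empty modes.
Our second result, Theorem \ref{th:main}, states that all five reductions,
for any number and any mixture of layers, are elliptic solutions
to the dynamical Yang-Baxter equation.
The nome is the fugacity of $\od$, and the dynamical parameters are
inhomogeneities of the layers.

We use several ideas from earlier work.
The derivation of (\ref{TE}) from the uniqueness of an intertwiner for
quantum matrices goes back to \cite{KV,KaS}.
The anti-Fock representation is standard (see e.g.\ \cite[App.~D]{Se}),
and particles and holes were mixed in the physical spaces in \cite{Ku1}.
Walks through affine root hyperplanes are familiar from
dynamical Weyl groups \cite{EV2}.
It is also known that elliptic $R$ matrices can be written as infinite products
of trigonometric ones, or as connection matrices of the $q$KZ equation
\cite{FR,Fr,JKOS,ABRR,Mo}. Our formula (\ref{prod}) has this form.
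What is new is the solution $\hR$, and the fact that these products are built
from local 3d weights that do not depend on the rank, the type or the nome.

The paper is organized as follows.
Section \ref{sec:2} extends the 3d $R$ to mixtures of particles and holes.
Section \ref{sec:3} constructs $\hR$.
Section \ref{sec:4} carries out the reduction, and Section \ref{sec:main}
proves that the result is elliptic.
Section \ref{sec:gen} treats the reduction of $\hR$ itself and lists open problems.

Throughout, $\kappa\in\C$ is transcendental, and we use the notations
\begin{align*}
&q=-\kappa^2,\quad q_0=q,\quad q_1=-q^{-1},\quad
\ell(\theta)=\lfloor|\theta|\rfloor\;\;(\theta\in{\mathbb R}),\\
&(z;q)_m=\prod_{j=0}^{m-1}(1-zq^j),\quad (q)_m=(q;q)_m,\quad
\Theta(z)=(z;p)_\infty(p/z;p)_\infty .
\end{align*}

\section{The 3d $R$ for particles and holes}\label{sec:2}

For $\sigma=\pm1$ let $F_\sigma=\bigoplus_{m\ge0}\C|m\rangle$, with
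\begin{align*}
&\oa^{\sigma}|m\rangle=|m+1\rangle,&
&\oa^{-\sigma}|m\rangle=(1-q^{2\sigma m})|m-1\rangle,\\
&\oh|m\rangle=\sigma m|m\rangle,& &\ok=\kappa^\sigma q^{\oh}.
\end{align*}
We call the quanta of $F_+$ particles and those of $F_-$ holes.
On both spaces
\begin{equation}\label{osc}
\ok\,\oa^\pm=q^{\pm1}\oa^\pm\ok,\qquad \oa^\pm\oa^\mp=1+q^{\mp1}\ok^2 .
\end{equation}
The operators $\oa^+$ and $\oa^-$ are adjoint for the bilinear form
$\langle m|m'\rangle=(q^{2\sigma})_m\delta_{m,m'}$.
The boundary vectors are the formal sums
\[
|\chi_1\rangle=\sum_{m\ge0}\frac{|m\rangle}{(q^\sigma)_m},\qquad
|\chi_2\rangle=\sum_{m\ge0}\frac{|2m\rangle}{(q^{4\sigma})_m},
\]
and $\langle\chi_s|$ is the transpose of $|\chi_s\rangle$.
For $\sigma=+$ they are those of \cite{KS}. For either sign they satisfy
\begin{equation}\label{chi}
\langle\chi_1|\oa^\pm=\langle\chi_1|(1-\kappa^{\pm1}\ok),\qquad
\langle\chi_2|\oa^+=\langle\chi_2|\oa^-,
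\end{equation}
as one checks by applying both sides to $|m\rangle$.

Let ${\mathcal A}_k$ be the bialgebra of $k\times k$ quantum matrices \cite{Ma}.
It has generators $t_{ab}$, the coproduct $t_{ab}\mapsto\sum_ct_{ac}\otimes t_{cb}$,
and the relations
\begin{align*}
&t_{ac}t_{ad}=q\,t_{ad}t_{ac},& &t_{ac}t_{bc}=q\,t_{bc}t_{ac},\\
&[t_{ad},t_{bc}]=0,& &[t_{ac},t_{bd}]=(q-q^{-1})t_{ad}t_{bc},
\end{align*}
where $a<b$ and $c<d$ whenever both letters occur.
By (\ref{osc}) the matrix
$T=\left(\begin{smallmatrix}\oa^-&\ok\\ \ok&\oa^+\end{smallmatrix}\right)$
is a representation of ${\mathcal A}_2$ on $F_\sigma$.

Set $W^{(0)}=\bigoplus_{i\ge0}\C|i\rangle$ and $W^{(1)}=\C|0\rangle\oplus\C|1\rangle$.
For $\ve=0,1$ we identify $|i_1,\ldots,i_k\rangle\in(W^{(\ve)})^{\otimes k}$ with
$x_1^{i_1}\cdots x_k^{i_k}$, where $x_ax_b=q_\ve x_bx_a$ for $a<b$,
and $x_a^2=0$ if $\ve=1$.
The operator $h_a$ reads off $i_a$.
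On this algebra ${\mathcal A}_k$ coacts by the homomorphism
$x_b\mapsto\sum_ax_a\otimes t_{ab}$ \cite{Ma}.
Define $\Sm=\Sm^{(\ve)}$ on $W^{(\ve)}\otimes W^{(\ve)}\otimes F_\sigma$ by
$\Sm|i,j\rangle=\sum_{a,b}|a,b\rangle\otimes\Sm^{a,b}_{i,j}$ and
\begin{equation}\label{Sdef}
(x_1\oa^-+x_2\ok)^i(x_1\ok+x_2\oa^+)^j=\sum_{a,b}x_1^bx_2^a\,\Sm^{a,b}_{i,j}.
\end{equation}
Thus $P\Sm$ is the matrix of the coaction evaluated on $T$,
where $P$ is the flip.
The operator $\Sm$ commutes with $h_1+h_2$ and with $h_1-\oh$.
It is $1$ on $|0,0\rangle$, and also on $|1,1\rangle$ if $\ve=1$.
On the one-particle states $|1,0\rangle,|0,1\rangle$ it equals, for both $\ve$,
\[
L=\begin{pmatrix}\ok&\oa^+\\ \oa^-&\ok\end{pmatrix}.
\]
The vacuum matrix element of $\Sm$ is diagonal:
\begin{equation}\label{vac}
\langle0|\Sm|0\rangle=C^\sigma,\qquad C=\kappa^{h_1+h_2}q_\ve^{h_1h_2}.
\end{equation}
For $\sigma=-$ this is clear from (\ref{Sdef}), where the annihilation
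operators stand on the right.
For $\sigma=+$, first write $x_1^ix_2^j=q_\ve^{ij}x_2^jx_1^i$ and then apply the coaction.

\begin{remark}\label{re:gauge}
Let $\sigma=+$. Expanding (\ref{Sdef}) by the $q$-binomial theorem gives
\[
\Sm^{(0)\,a,b}_{\phantom{(0)}\,i,j}=\kappa^{i-b}q^{ij-ab}\Rm^{a,b}_{i,j},\qquad
\Sm^{(1)\,a,b}_{\phantom{(1)}\,i,j}=\kappa^{i-b}{\mathscr L}^{a,b}_{i,j},
\]
where $\Rm$ and ${\mathscr L}$ are the 3d $R$ and the 3d $L$ in the conventions of
\cite{KOS}. The prefactors are a diagonal similarity transformation of $P\Sm$.
\end{remark}

The following lemma supplies all the uniqueness statements we need.
Consider a tensor product ${\mathcal F}$ of spaces $F_\pm$, with almost all
factors in the vacuum, indexed by a subset $\Delta$ of a lattice.
Identify ${\mathcal F}$ with the polynomial ring in the creation operators $X_\beta$
$(\beta\in\Delta)$, and give $X_\beta$ the weight $\beta$.
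Assume that a linear function, the height, is positive on $\Delta$
and that only finitely many $\beta\in\Delta$ lie below any given height.
The weight spaces are then finite dimensional.

\begin{lemma}\label{le:cyc}
For $\beta\in\Delta$ let $E_\beta$ be an operator of weight $\beta$ on ${\mathcal F}$
with matrix elements in $\Z[\kappa^{\pm1}]$.
Suppose that at $\kappa=\sqrt{-1}$ it becomes the multiplication by a polynomial
in which $X_\beta$ has a nonzero coefficient.
Then the vectors $E_{\beta_1}\cdots E_{\beta_l}|0\rangle$ span ${\mathcal F}$.
\end{lemma}

\begin{proof}
At $\kappa=\sqrt{-1}$ the other monomials of $E_\beta$ involve only variables of
smaller height. By induction the $E_\beta$ generate the polynomial ring.
So in each weight space some maximal minor formed from our vectors is a Laurent
polynomial in $\kappa$ that does not vanish at $\sqrt{-1}$.
It is nonzero at a transcendental value.
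\end{proof}

At $\kappa=\sqrt{-1}$ we have $q=1$, so the annihilation operators vanish
and $\ok$ is a nonzero constant.
Then $L$ is a triangular matrix with constant invertible diagonal,
and its nonzero off-diagonal entry is the creation operator.
This is how the hypothesis of the lemma is met for the entries of a product of $L$'s.

In what follows the Fock space on which $\Sm_{ab}$ acts is labeled by the pair $ab$.

\begin{proposition}\label{pr:loc}
Let $\theta_1,\theta_2,\theta_3$ be distinct real numbers and
$\sigma_{ab}=\mathrm{sgn}(\theta_a-\theta_b)$.
There is an invertible operator $\Rm_\sigma$ on
${\mathcal F}=F_{\sigma_{12}}\otimes F_{\sigma_{13}}\otimes F_{\sigma_{23}}$
that fixes the vacuum, commutes with $\oh_{12}+\oh_{13}$ and $\oh_{13}+\oh_{23}$,
and satisfies, for $\ve=0,1$ and $s=1,2$,
\begin{align}
&\Sm_{12}\Sm_{13}\Sm_{23}\,\Rm_\sigma=\Rm_\sigma\,\Sm_{23}\Sm_{13}\Sm_{12},\label{RSSS}\\
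&\langle\chi_s|^{\otimes3}\Rm_\sigma=\langle\chi_s|^{\otimes3},\qquad
\Rm_\sigma|\chi_s\rangle^{\otimes3}=|\chi_s\rangle^{\otimes3}.\label{Rchi}
\end{align}
\end{proposition}

\begin{proof}
Let $M=L_{12}L_{13}L_{23}$ and $M'=L_{23}L_{13}L_{12}$ be the one-particle parts of
the two products in (\ref{RSSS}). They are $3\times3$ matrices.
Moving the flips to the left gives
\[
M=JT_2T_1T_2,\qquad M'=JT_1T_2T_1 .
\]
Here $J$ is the antidiagonal permutation matrix, $T_i$ is $T$ placed in the rows and
columns $i,i+1$ of the unit matrix, and the three factors act on different Fock spaces.
Hence $t_{4-a,b}\mapsto M_{ab}$ and $t_{4-a,b}\mapsto M'_{ab}$ define two
${\mathcal A}_3$-module structures on ${\mathcal F}$.
In the same way, the full products in (\ref{RSSS}) are, up to a common permutation,
the two images of the matrix of the coaction on $(W^{(\ve)})^{\otimes3}$.
So (\ref{RSSS}) holds for any isomorphism from the second module to the first.

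Give $\oa^\pm$ on the space $ab$ the weight $\pm(e_a-e_b)$,
and let $e_a$ have the height $\theta_a$.
The creation operators then have the three weights $e_a-e_b$ with $\theta_a>\theta_b$.
The entries $M_{ab}$ and $M'_{ab}$ have the weight $e_a-e_b$,
and this also grades ${\mathcal A}_3$.
Call $t_{4-a,b}$ raising, diagonal or lowering according as
$\theta_a>\theta_b$, $a=b$ or $\theta_a<\theta_b$.
In both modules the lowering generators kill the vacuum.
The diagonal ones act on it by scalars $c_a$, which are the same in the two
modules by (\ref{vac}).
Let ${\mathcal V}$ be the quotient of ${\mathcal A}_3$ by the left ideal generated by
the lowering generators and the $t_{4-a,a}-c_a$.
By Lemma \ref{le:cyc} both modules are graded quotients of ${\mathcal V}$.

The algebra ${\mathcal A}_3$ is spanned by ordered monomials for any order of the generators.
Indeed, assign the number $ab$ to $t_{ab}$.
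Exchanging two adjacent generators multiplies a monomial by a nonzero scalar, up to
a monomial of the same length with a smaller total, because $ad+bc<ac+bd$.
So ${\mathcal V}$ is spanned by ordered monomials in the three raising generators.
Its weight spaces are therefore no larger than those of ${\mathcal F}$,
and both quotient maps are isomorphisms. This defines $\Rm_\sigma$.
By Lemma \ref{le:cyc} it is the only operator that fixes the vacuum and satisfies
$M\Rm_\sigma=\Rm_\sigma M'$.

Now let $\xi=\langle\chi_s|^{\otimes3}$.
For $s=1$, (\ref{chi}) says that after applying $\langle\chi_1|$ the matrix $T$ fixes
$(1,\kappa^{-1})$, both as a column and as a row. Hence
\begin{equation}\label{rel1}
\xi\sum_b\kappa^{-b}M_{ab}=\kappa^{a-4}\xi,\qquad
\xi\sum_a\kappa^{a-4}M_{ab}=\kappa^{-b}\xi .
\end{equation}
For $s=2$, (\ref{chi}) says that $\langle\chi_2|\Sm^{(1)}$ commutes with the
exchange $|0\rangle\leftrightarrow|1\rangle$ in both copies of $W^{(1)}$. Hence
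\begin{equation}\label{rel2}
\xi M_{ab}=\xi\overline M_{ab},
\end{equation}
where $\overline M_{ab}$ is the entry of $\Sm^{(1)}_{12}\Sm^{(1)}_{13}\Sm^{(1)}_{23}$
between the complementary two-particle states. It has the weight $e_b-e_a$.
The same relations hold for the reversed product, and we call them the primed relations.

By (\ref{RSSS}) the covector $\eta=\xi\Rm_\sigma-\xi$ satisfies the primed relations,
and it kills the vacuum. We show $\eta=0$ by induction on the height.
By Lemma \ref{le:cyc} it suffices to consider $\eta(M'_{ab}v)$ with
$\theta_a>\theta_b$ and $v$ homogeneous.
For $s=2$, (\ref{rel2}) equates it with a value of $\eta$ at a smaller height.
For $s=1$, either $\theta_b$ is the smallest or $\theta_a$ is the largest of the three
numbers. Accordingly the first or the second relation in (\ref{rel1}) expresses it
through values at smaller heights. This proves the first half of (\ref{Rchi}).

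Finally, transposing the matrix and taking adjoints of the entries fixes $L$ and
exchanges $M$ with $M'$. By uniqueness $\Rm_\sigma$ is self-adjoint,
which gives the second half.
\end{proof}

When all signs are $+$, the relation (\ref{RSSS}) for $\ve=1$ is, by
Remark \ref{re:gauge}, the $RLLL$ relation of \cite{BS,KOS}.
So in this case $\Rm_\sigma$ is the 3d $R$.

\section{Affinization of the 3d $R$}\label{sec:3}

For $r\in\Z$ put $\sigma(r)=+$ if $r\ge0$ and $\sigma(r)=-$ if $r<0$.
Let $\hF=\bigotimes_{r\in\Z}F_{\sigma(r)}$ be spanned by the vectors
$\bigotimes_r|m_r\rangle$ with almost all $m_r=0$. On such a vector set
\[
\oh=\sum_r\sigma(r)m_r,\qquad \od=\sum_r|r|m_r .
\]
Thus $\od=r\oh$ on the mode $r$, and the part of $\hF$ with $\od=0$ is $F_+$.
Let $|\hchi_s\rangle=\bigotimes_r|\chi_s\rangle$ and
$\langle\hchi_s|=\bigotimes_r\langle\chi_s|$.

Write $\Sm_{[r]}$ for $\Sm^{(\ve)}$ acting on the mode $r$, and put
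\begin{equation}\label{tilde}
\widetilde\Sm_{[r]}=C^{\,\ell(r-\frac12)}\,\Sm_{[r]}\,C^{-\ell(r+\frac12)} .
\end{equation}
By (\ref{vac}), its vacuum matrix element is $1$ for every $r\ne0$.
Hence the ordered product
\begin{equation}\label{hS}
\hS=\cdots\widetilde\Sm_{[-1]}\widetilde\Sm_{[0]}\widetilde\Sm_{[1]}\cdots
=\lim_{N\to\infty}C^N\Sm_{[-N]}\cdots\Sm_{[N]}C^{-N}
\end{equation}
has well defined matrix elements on $W^{(\ve)}\otimes W^{(\ve)}\otimes\hF$.
Its entries are formal sums of operators on $\hF$ that are homogeneous in $\od$.
All identities below are understood degree by degree. Set
\[
\hS(\lambda)=\lambda^{\od}\,\hS\,\lambda^{-\od},
\]
and let $\hL$ be the one-particle part of $\hS$. It does not depend on $\ve$.

Take one copy of $\hF$ for each pair $1\le a<b\le k$.
Give $\oa^\pm$ in the mode $r$ of the copy $ab$ the weight $\pm(e_a-e_b+r\delta)$.
The weights of the creation operators are then exactly the positive real roots of
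$A^{(1)}_{k-1}$:
\[
\Delta=\{e_a-e_b+r\delta\mid a\ne b,\ r>0\}\cup\{e_a-e_b\mid a<b\}.
\]
We use the height $b-a+kr$.
Let $\hL_{ab}$ be $\hL$ placed in the rows and columns $a,b$ of the $k\times k$ unit matrix,
and let $M$ be the product of all the $\hL_{ab}$ in any order.
For $\beta=e_a-e_b+r\delta$, denote by $M[\beta]$ the component of $M_{ab}$ of
total degree $r$. By the observation following Lemma \ref{le:cyc}, that lemma applies and gives
\begin{equation}\label{span}
\hF^{\otimes k(k-1)/2}=\mathrm{span}\{M[\beta_1]\cdots M[\beta_l]|0\rangle\mid
l\ge0,\ \beta_i\in\Delta\}.
\end{equation}
For $k=3$ the weight is given by the values of
\begin{equation}\label{cons}
\oh_{12}+\oh_{13},\qquad \oh_{13}+\oh_{23},\qquad \od_{12}+\od_{13}+\od_{23}.
\end{equation}

\begin{theorem}\label{th:3d}
There is a unique operator $\hR$ on $\hF^{\otimes3}$ that fixes the vacuum,
commutes with (\ref{cons}) and satisfies
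\begin{equation}\label{RLLL}
\hL_{12}\hL_{13}\hL_{23}\,\hR=\hR\,\hL_{23}\hL_{13}\hL_{12}.
\end{equation}
It is a direct sum of invertible finite matrices, and it has the following properties.

(i) $\hR$ satisfies the tetrahedron equation (\ref{TE}).
Its degree zero part is the 3d $R$.

(ii) Put $U=\kappa^{\od_{12}-\od_{13}+\od_{23}}$, $\Qm=U^{-1}\hR U^{-1}$ and
$\nu_a=\kappa q_\ve^{h_a}$. For $\ve=0,1$ and all $\lambda$,
\begin{equation}\label{dyn}
\hS_{12}(\lambda\nu_3^{-1})\hS_{13}(\lambda\nu_2)\hS_{23}(\lambda\nu_1^{-1})\,\Qm
=\Qm\,\hS_{23}(\lambda\nu_1)\hS_{13}(\lambda\nu_2^{-1})\hS_{12}(\lambda\nu_3).
\end{equation}

(iii) $\Qm$ fixes $\langle\hchi_s|^{\otimes3}$ and $|\hchi_s\rangle^{\otimes3}$ for $s=1,2$.
\end{theorem}

\begin{proof}
Uniqueness follows from (\ref{span}).
We construct $\Qm$ in degrees $\le N$ and then let $N$ grow.

\smallskip
{\it Step 1: a finite intertwiner.}
In the plane with coordinates $(\theta_{12},\theta_{23})$, put
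$\theta_{13}=\theta_{12}+\theta_{23}$.
To the line $\theta_{ab}=r$ $(r\in\Z)$ attach the mode $r$ of the copy $ab$,
together with the operator $\Sm_{ab}$ acting on this mode.
Two such lines can meet only at a point of $\Z^2$, and exactly three lines pass through each such point.
At $(r,r')$ their signs $\sigma(r),\sigma(r+r'),\sigma(r')$ are the signs of
$r+\frac13$, $r+r'+\frac23$, $r'+\frac13$. So Proposition \ref{pr:loc} applies there.

Let $A=2N+\frac13$ and $B=4N+\frac23$.
Consider paths from $(-A,-A)$ to $(B,B)$ that avoid $\Z^2$ and are
nondecreasing in both coordinates.
They all cross the same finite set of lines, each line once.
To a path attach the product of the operators it meets, written from left to right.
A path passing just below and to the right of a lattice point meets its three lines
in the order $12,13,23$. A path passing on the other side meets them in the reverse order.

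Let $\Pi$ be the product for the two-segment path through the corner $(B,-A)$,
and $\Pi'$ the one for the path through $(-A,B)$.
Sweep the first path to the second across one lattice point at a time,
using (\ref{RSSS}) at each point. This gives
\begin{equation}\label{fin}
\Pi\,\Qm_N=\Qm_N\,\Pi',
\end{equation}
where $\Qm_N$ is a product of operators $\Rm_\sigma$ and does not depend on $\ve$.
Each factor is invertible, fixes the vacuum and the products of boundary vectors,
and commutes with the first two operators in (\ref{cons}).
It commutes with the third as well, since on the three modes at $(r,r')$ the total degree is
$r(\oh_{12}+\oh_{13})+r'(\oh_{13}+\oh_{23})$.
All lines with $|r|\le N$ are crossed. So $\Qm_N$ acts on the subspace
${\mathcal F}_N\subset\hF^{\otimes3}$ of total degree $\le N$.

\smallskip
{\it Step 2: the empty modes.}
Put $\ell_{ab}=\ell(\theta_{ab})$ and $G=\prod_{a<b}C_{ab}^{\,\ell_{ab}}$.
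This is a diagonal operator on $(W^{(\ve)})^{\otimes3}$, constant on each region
between the lines.
Multiply (\ref{fin}) by $G(-A,-A)$ on the left and by $G(B,B)^{-1}$ on the right.
By telescoping, each factor $\Sm_{ab}$ is replaced by $G_-\Sm_{ab}G_+^{-1}$,
where $G_-$ and $G_+$ are the values before and after the crossing.

On the line $\theta_{12}=r$ this is $\widetilde\Sm_{[r]}$ conjugated by
$C_{13}^{\,\ell_{13}}C_{23}^{\,\ell_{23}}$, or equivalently by
$\nu_3^{\ell_{13}h_1+\ell_{23}h_2}$.
Since $\Sm$ commutes with $h_1+h_2$ and $h_1-\oh$, we may conjugate by
$\nu_3^{(\ell_{13}-\ell_{23})\oh}$ instead.
Likewise the conjugating operator is $\nu_2^{(\ell_{12}-\ell_{23})\oh}$ on the line
$\theta_{13}=r$, and $\nu_1^{(\ell_{12}-\ell_{13})\oh}$ on the line $\theta_{23}=r$.

Now take matrix elements between vectors of ${\mathcal F}_N$.
The modes with $|r|>N$ are empty, so their factors become $1$.
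The first path meets the remaining lines in three consecutive groups $12,13,23$,
with $r$ increasing in each group. The second path meets the groups in the order $23,13,12$.
The crossing points $(\theta_{12},\theta_{23})$ and the exponents are as follows.
\[
\begin{array}{c|c|cc|cc}
\text{line}&\text{exponent}&\multicolumn{2}{c|}{\text{first path}}
&\multicolumn{2}{c}{\text{second path}}\\ \hline
\theta_{12}=r&\ell_{13}-\ell_{23}&(r,-A)&-r&(r,B)&r\\
\theta_{13}=r&\ell_{12}-\ell_{23}&(A+r,-A)&r&(-A,A+r)&-r\\
\theta_{23}=r&\ell_{12}-\ell_{13}&(B,r)&-r&(-A,r)&r
\end{array}
\]
As $\od=r\oh$ on the mode $r$, we obtain (\ref{dyn}) between vectors of ${\mathcal F}_N$,
with $\lambda=1$ and with $\Qm_N$ in place of $\Qm$.

\smallskip
{\it Step 3: stabilization.}
In the one-particle sector, $\hS_{ab}$ differs from $1$ only if the third space is empty.
So there we may replace every $\nu_a$ by $\kappa$.
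Let $M$ and $M'$ be the products on the left and on the right of (\ref{RLLL}).
The two products in (\ref{dyn}) become $U^{-1}MU$ and $UM'U^{-1}$.
Hence $U\Qm_NU$ satisfies (\ref{RLLL}) between vectors of ${\mathcal F}_N$.
No $\beta\in\Delta$ lowers the degree, so
\begin{equation}\label{algo}
U\Qm_NU\,M'[\beta_1]\cdots M'[\beta_l]|0\rangle=M[\beta_1]\cdots M[\beta_l]|0\rangle
\end{equation}
whenever the total degree is $\le N$. The right side does not depend on $N$.
By (\ref{span}) the restrictions of the $\Qm_N$ to the ${\mathcal F}_N$ are therefore
compatible, and they define $\Qm$ and $\hR=U\Qm U$.
This proves existence, invertibility, (iii), and (ii) for $\lambda=1$.
Conjugation by $\lambda^{\od_{12}+\od_{13}+\od_{23}}$ gives (ii) in general.
For $N=0$ the square contains the single lattice point $(0,0)$,
so the degree zero part of $\hR$ is the 3d $R$.

\smallskip
{\it Step 4: the tetrahedron equation.}
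Take $k=4$ and label the spaces $1,\ldots,6$ in (\ref{TE}) by the pairs $12,13,14,23,24,34$.
Write $\hR^{abc}$ for $\hR$ acting on the copies $ab,ac,bc$, and put
\[
M=\hL_{12}\hL_{13}\hL_{14}\hL_{23}\hL_{24}\hL_{34},\qquad
M'=\hL_{34}\hL_{24}\hL_{23}\hL_{14}\hL_{13}\hL_{12}.
\]
Matrices $\hL_{ab}$ and $\hL_{cd}$ with disjoint indices commute.
Applying (\ref{RLLL}) four times shows that $MZ=ZM'$ holds both for
$Z=\hR^{123}\hR^{124}\hR^{134}\hR^{234}$ and for
$Z=\hR^{234}\hR^{134}\hR^{124}\hR^{123}$.
Both operators fix the vacuum, so they coincide by (\ref{span}).
\end{proof}

\begin{example}\label{ex:R}
Any block of $\hR$ can be computed from (\ref{algo}).
Let $X_{ab}$ and $Y_{ab}$ create a quantum in the modes $0$ and $-1$ of the copy $ab$.
Then $\hR Y_{13}=-q^{-1}Y_{13}$. In the bases $(Y_{12},\,Y_{13}X_{23})$ and
$(X_{12}Y_{12},\,X_{13}Y_{13},\,X_{23}Y_{23},\,X_{12}Y_{13}X_{23})$,
the images under $\hR$ are the columns of
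\[
\begin{pmatrix}q^2&1-q^2\\1&-1\end{pmatrix},\qquad
\begin{pmatrix}
q^2&0&0&1-q^2\\
1-q^2&1&0&q^2-1\\
q^4-q^2&1-q^2&q^2&q^2-q^4\\
q^2&-1&1&-q^2
\end{pmatrix}.
\]
Unlike the 3d $R$, the operator $\hR$ is not an involution.
\end{example}

\section{Reduction to the dynamical Yang-Baxter equation}\label{sec:4}

Fix $n\ge1$ and $(\ve_1,\ldots,\ve_n)\in\{0,1\}^n$, and set
${\bf W}=W^{(\ve_1)}\otimes\cdots\otimes W^{(\ve_n)}$.
Let $h_{a,i}$ be the occupation number in the $i$th layer of the $a$th copy of ${\bf W}$.
For $\lambda=(\lambda_1,\ldots,\lambda_n)$ we define five operators on ${\bf W}\otimes{\bf W}$:
\begin{align}
S^{\rm tr}(z,\lambda)&=\mathrm{Tr}_{\hF}\bigl(z^{\oh}p^{\od}\,
\hS^{(\ve_1)}(\lambda_1)\cdots\hS^{(\ve_n)}(\lambda_n)\bigr),\label{Str}\\
S^{s,t}(z,\lambda)&=\langle\hchi_s|\,z^{\oh}p^{\od}\,
\hS^{(\ve_1)}(\lambda_1)\cdots\hS^{(\ve_n)}(\lambda_n)\,|\hchi_t\rangle
\qquad(s,t=1,2).\label{Sst}
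\end{align}
Here the $i$th factor acts on the $i$th layers and on the common space $\hF$.
Let $S$ denote any one of the five.
It preserves the finite dimensional subspaces on which $h_{1,i}+h_{2,i}=\mu_i$ for all $i$.
We call them blocks. In the variables
\[
\zeta_0=p\lambda_1,\qquad \zeta_i=\lambda_{i+1}/\lambda_i\;\;(0<i<n),\qquad
\zeta_n=1/\lambda_n,
\]
the operator being evaluated is
$z^{\oh}\zeta_0^{\od}\,\hS\,\zeta_1^{\od}\cdots\hS\,\zeta_n^{\od}$.
The joint eigenspaces of $\oh$ and $\od$ are finite dimensional, and $\oh\ge-\od$.
Hence the entries of $S$ are formal power series in $z,\zeta_0/z,\zeta_1,\ldots,\zeta_n$.

Write $\lambda\nu_a^{\pm1}$ for the array with components
$\lambda_i(\kappa q_{\ve_i}^{h_{a,i}})^{\pm1}$.

\begin{proposition}\label{pr:dybe}
Each $S$ satisfies the dynamical Yang-Baxter equation
\begin{equation}\label{DYBE}
\begin{split}
&S_{12}(x,\lambda\nu_3^{-1})\,S_{13}(xy,\lambda\nu_2)\,S_{23}(y,\lambda\nu_1^{-1})\\
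&\qquad=S_{23}(y,\lambda\nu_1)\,S_{13}(xy,\lambda\nu_2^{-1})\,S_{12}(x,\lambda\nu_3)
\end{split}
\end{equation}
as a power series in $x,y,\zeta_0/(xy),\zeta_1,\ldots,\zeta_n$.
\end{proposition}

\begin{proof}
Take the relation (\ref{dyn}) for each layer $i$, with $\lambda=\lambda_i$,
and carry $\Qm$ through the $n$ layers.
Factors that belong to different layers and to different copies of $\hF$ commute.
So the result is (\ref{dyn}) with each $\hS_{ab}$ replaced by its $n$-layer product.
Multiply by
$x^{\oh_{12}}(xy)^{\oh_{13}}y^{\oh_{23}}p^{\od_{12}+\od_{13}+\od_{23}}$,
which commutes with $\Qm$. Then take the trace or the bracket over $\hF^{\otimes3}$.
The operator $\Qm$ drops out, by invertibility in the first case and by
Theorem \ref{th:3d}(iii) in the second.
All sums are finite in each coefficient, because a monomial in the variables and the
external states fix the weight (\ref{cons}) between any two layers.
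\end{proof}

This is Felder's equation \cite{Fe} in its symmetric form.
To analyze $S$ we first compare particles and holes in a single mode.
For an element $X$ of the algebra (\ref{osc}), let
\[
\phi^\sigma_x(X)=\mathrm{Tr}_{F_\sigma}(x^{\oh}X)\qquad\text{or}\qquad
\phi^\sigma_x(X)=\langle\chi_s|x^{\oh}X|\chi_t\rangle
\]
according to the family, and put $f^\sigma(x)=\phi^\sigma_x(1)$.
These are power series in $x^\sigma$.
On a block we set $e=0$ in the families $(1,1),(1,2),(2,1)$.
In the families tr and $(2,2)$ we let $e\in\{0,1\}$ be the parity of $\mu_1+\cdots+\mu_n$.

\begin{lemma}\label{le:rat}
On each block there is a matrix $\Rm(x)$, rational in $x$, such that for both signs
\[
\phi^\sigma_x\bigl(\Sm^{(\ve_1)}\cdots\Sm^{(\ve_n)}\bigr)
=\kappa^{(\sigma-1)e}f^\sigma(q^ex)\,\Rm(x).
\]
\end{lemma}

\begin{proof}
The algebra (\ref{osc}) is spanned by the elements $\ok^j(\oa^\pm)^l$.
We reduce their values to the values $\phi^\sigma_x(\ok^j)$ by rules that do not involve $\sigma$.
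For the trace, the terms with $l>0$ vanish.
If $s=1$ or $t=1$, the relation (\ref{chi}) or its transpose lowers $l$ by one.
For $(2,2)$, the terms with odd $l$ vanish, and the transpose of (\ref{chi})
together with (\ref{osc}) lowers $l$ by two.
By (\ref{Sdef}) the entries on a block are homogeneous of degree $\sum_i\mu_i$ in
$\oa^\pm$ and $\ok$. So in the families tr and $(2,2)$ only $j\equiv e\bmod2$ occurs.

Next, $\phi^\sigma_x(\ok^j)=\kappa^{\sigma j}f^\sigma(q^jx)$.
The series $f^-$ is obtained from $f^+$ by inverting $x$ and $q$, and $f^+(x)$ equals
\[
\frac1{1-x},\quad
\sum_m\frac{(q^2;q^4)_m}{(q^4)_m}x^{2m},\quad
\sum_m\frac{(-q;q)_m}{(q)_m}x^m,\quad
\sum_m\frac{(-q;q^2)_m}{(q^2)_m}x^{2m}
\]
for tr, for $(2,2)$, for $(1,1)$, and for $(1,2)$ or $(2,1)$, respectively.
Put $u=q^jx$. Comparing coefficients gives, for both signs,
\begin{equation}\label{ratio}
\begin{aligned}
\frac{\phi^\sigma_x(\ok^{j+2})}{\phi^\sigma_x(\ok^j)}&=-q\frac{1-u}{1-q^2u}\quad(\mathrm{tr}),
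&&-q\frac{1-u^2}{1-q^2u^2}\quad(2,2),\\
\frac{\phi^\sigma_x(\ok^{j+1})}{\phi^\sigma_x(\ok^j)}&=\kappa\frac{1-u}{1+qu}\quad(1,1),
&&\kappa\frac{1-u^2}{1+qu^2}\quad(1,2),(2,1).
\end{aligned}
\end{equation}
Hence each entry is $\phi^\sigma_x(\ok^e)=\kappa^{\sigma e}f^\sigma(q^ex)$ times a
rational function independent of $\sigma$.
\end{proof}

By Remark \ref{re:gauge}, $\Rm(z)$ is the trigonometric solution
$\Rm^{\rm tr}(z|\ve_1,\ldots,\ve_n)$ or $\Rm^{s,t}(z^s|\ve_1,\ldots,\ve_n)$
of \cite{KO1,KOS}, up to normalization and gauge. We normalize $S$ accordingly:
\begin{equation}\label{norm}
R(z,\lambda)=S(z,\lambda)\Big/\prod_{r\in\Z}f^{\sigma(r)}(q^ezp^r).
\end{equation}
In the families tr and $(2,2)$ the parity of $\sum_ih_{a,i}$ is conserved for each $a$.
So the denominators cancel in (\ref{DYBE}), and $R$ satisfies (\ref{DYBE}) as well.

\section{Main theorem}\label{sec:main}

Introduce the diagonal operators
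\[
\Lambda=\prod_{i=1}^n\lambda_i^{h_{1,i}},\qquad
{\bf C}=\prod_{i=1}^n\kappa^{h_{1,i}+h_{2,i}}q_{\ve_i}^{h_{1,i}h_{2,i}} .
\]
Let $v_i\in{\bf W}$ be the state with a single particle, located in the $i$th layer.

\begin{theorem}\label{th:main}
(i) Take any of the five families, any $(\ve_1,\ldots,\ve_n)$ and any block.
If $\zeta_0,\ldots,\zeta_n$ are sufficiently small, $R(z,\lambda)$ extends to a
meromorphic function of $z\in\C^\times$, given by
\begin{equation}\label{prod}
R(z,\lambda)=\lim_{N,N'\to\infty}\kappa^{-2eN'}\,{\bf C}^{N'}
\Biggl(\,\prod_{r=-N'}^{N}\Lambda^r\,\Rm(zp^r)\,\Lambda^{-r}\Biggr){\bf C}^{-N}
\end{equation}
with $r$ increasing from left to right. It is elliptic in the sense that
\begin{equation}\label{quasi}
R(pz,\lambda)=\kappa^{-2e}\,\Lambda^{-1}{\bf C}\,R(z,\lambda)\,{\bf C}\Lambda .
\end{equation}
These functions satisfy the dynamical Yang-Baxter equation (\ref{DYBE}).
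They tend to the trigonometric solution $\Rm(z)$ as all $\zeta_i\to0$.

\vspace{0.2cm}\noindent
(ii) For the trace, $R(z,\lambda)$ multiplies $v_i\otimes v_i$ by $1$ if $\ve_i=1$,
and by $-q^2\Theta(q^{-2}z)/\Theta(q^2z)$ if $\ve_i=0$.
For $i<j$ put $w=\lambda_j/\lambda_i$.
In the basis $(v_i\otimes v_j,\,v_j\otimes v_i)$ one has
\begin{equation}\label{felder}
R(z,\lambda)=\frac1{\Theta(q^2z)}
\begin{pmatrix}
b(w)\,\Theta(z)&\dfrac{\Theta(q^2)\Theta(z/w)}{\Theta(1/w)}\\[3mm]
\dfrac{\Theta(q^2)\Theta(zw)}{\Theta(w)}&b(p/w)\,\Theta(z)
\end{pmatrix},
\end{equation}
where $b(w)=-q\,(q^2w;p)_\infty(q^{-2}w;p)_\infty/(w;p)_\infty^2$.
For $\ve_1=\cdots=\ve_n=1$ this is Felder's elliptic $R$ matrix for $gl_n$,
up to a gauge transformation.
\end{theorem}

\begin{proof}
(i) Insert (\ref{hS}) into (\ref{Str}) or (\ref{Sst}).
Factors in different layers and different modes commute,
and the trace and the boundary vectors factorize over the modes.
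On the mode $r$, conjugation by $\lambda_i^{\od}$ in the $i$th layer equals
conjugation by $\lambda_i^{rh_{1,i}}$. With Lemma \ref{le:rat} we get, as formal series,
\[
R=\prod_{r\in\Z}K_r,\qquad
K_r={\bf C}^{\,\ell(r-\frac12)}\,\Psi_r\,{\bf C}^{-\ell(r+\frac12)},\qquad
\Psi_r=\kappa^{(\sigma(r)-1)e}\Lambda^r\Rm(zp^r)\Lambda^{-r}.
\]
The partial products are those in (\ref{prod}).

To prove convergence, let $\Psi^\sigma(u_0,\ldots,u_n)$ be the trace or the bracket over $F_\sigma$ of
\[
u_0^{\sigma\oh}\,\Sm^{(\ve_1)}u_1^{\sigma\oh}\cdots\Sm^{(\ve_n)}u_n^{\sigma\oh},
\]
divided by $f^\sigma(q^e(u_0\cdots u_n)^\sigma)$.
It is a power series whose constant term is ${\bf C}^\sigma$, by (\ref{vac}).
By Lemma \ref{le:rat}, each entry is a Laurent monomial times a rational function
of $u_0\cdots u_n$. Being also a power series, it is holomorphic near the origin. We have
\[
\Psi_r=\Psi^{\sigma(r)}\bigl(z^{\sigma(r)}\zeta_0^{|r|},\zeta_1^{|r|},\ldots,\zeta_n^{|r|}\bigr).
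\]
Put $\zeta=\max_i|\zeta_i|$, and let $\gamma=\|{\bf C}\|\,\|{\bf C}^{-1}\|$ on the block.
For $\gamma\zeta<1$ it follows that $K_r=1+O((\gamma\zeta)^{|r|})$ as $|r|\to\infty$,
locally uniformly in $z\in\C^\times$.
So the product converges absolutely to a meromorphic function.
Since $K_0=\Rm(z)$, it tends to $\Rm(z)$ as $\zeta\to0$.

The convergence is also uniform when $z,\zeta_0/z,\zeta_1,\ldots,\zeta_n$ all lie near $0$.
So the formal series is the Taylor series of this function.
On each weight subspace of ${\bf W}^{\otimes3}$, the equation (\ref{DYBE}) then follows
for small $\zeta$ from Proposition \ref{pr:dybe} by analytic continuation in $x$ and $y$.

Finally, replacing $z$ by $pz$ in (\ref{prod}) conjugates the product by $\Lambda^{-1}$
and changes the range of $r$ to $-N'+1\le r\le N+1$. This gives (\ref{quasi}).

\smallskip
(ii) Here $e=0$, and ${\bf C}$ is a scalar on each block.
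So it cancels in (\ref{prod}) when $N=N'$.
By (\ref{Sdef}), $\Sm^{1,1}_{1,1}$ is $1$ for $\ve=1$ and $1+(q+q^{-1})\ok^2$ for $\ve=0$.
By (\ref{ratio}), $\Rm(x)$ therefore acts on $v_i\otimes v_i$ as $1$ or as
$(x-q^2)/(1-q^2x)$. The first assertion follows from (\ref{prod}).

On the two dimensional block the diagonal entries come from $\ok^2$,
and the off-diagonal ones from $\oa^+\oa^-$ and $\oa^-\oa^+$.
By (\ref{osc}) and (\ref{ratio}),
\[
\Rm(x)=\frac1{1-q^2x}
\begin{pmatrix}-q(1-x)&(1-q^2)x\\1-q^2&-q(1-x)\end{pmatrix},\qquad
\Lambda\propto\begin{pmatrix}1&0\\0&w\end{pmatrix},\qquad {\bf C}=-q .
\]
We may assume that $p$ and $w$ are generic.
By (\ref{prod}) each entry $g(z)$ of $\Theta(q^2z)R$ is holomorphic on $\C^\times$.
By (\ref{quasi}) it satisfies $g(pz)=-g(z)/(cz)$, where $c=1$ on the diagonal,
$c=1/w$ for the entry $12$, and $c=w$ for the entry $21$.
Such a function is a constant multiple of $\Theta(cz)$.
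It remains to find the four constants.

Put $B_r=\Lambda^r\Rm(zp^r)\Lambda^{-r}$.
One checks that $\Rm(1)=P$, $P\Rm(x)P=\Rm(1/x)^{-1}$ and $P\Lambda P\propto\Lambda^{-1}$.
So at $z=1$ we have $B_0=P$ and $B_{-r}PB_r=P$, whence $R(1,\lambda)=P$.
This fixes the off-diagonal entries as in (\ref{felder}).

Write the diagonal entries of $\Theta(q^2z)R$ as $b_1\Theta(z)$ and $b_2\Theta(z)$.
Since $\det\Rm(x)=(q^2-x)/(1-q^2x)$, the determinant of $R$ vanishes at $z=q^2$. Thus
\begin{equation}\label{b1b2}
b_1b_2=\frac{\Theta(q^2w)\Theta(q^2/w)}{\Theta(w)\Theta(1/w)}=b(w)\,b(p/w).
\end{equation}
Both $b_1$ and $b_2$ are power series in $w$ and $w'=p/w$.
Expand the product of the $B_r$.
The term that uses only diagonal entries is $-q\,\Theta(z)/\Theta(q^2z)$.
Every other term of $R_{11}$ uses the entries $12$ and $21$ alternately, at places
$r_1<r_2<\cdots<r_{2l}$. At fixed $p$ it carries the positive power
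$w^{(r_2-r_1)+\cdots+(r_{2l}-r_{2l-1})}$. For $R_{22}$ the power is negative.
Hence $\log(-b_1/q)$ contains only monomials $w^aw'^{a'}$ with $a>a'$,
and $\log(-b_2/q)$ contains only those with $a<a'$.
The same holds for $b(w)$ and $b(p/w)$, respectively.
Taking the logarithm of (\ref{b1b2}) gives $b_1=b(w)$ and $b_2=b(p/w)$.

In multiplicative variables, Felder's matrix \cite{Fe} is (\ref{felder}) with
$b(w)$ and $b(p/w)$ replaced by $\Theta(q^2w)/\Theta(w)$ and $\Theta(q^2/w)/\Theta(1/w)$.
By (\ref{b1b2}) this multiplies the two diagonal entries by a function of $w$ and by its inverse,
which is a gauge transformation in the sense of \cite{EV1}.
\end{proof}

\begin{remark}
For $n=2$, (\ref{felder}) agrees up to conventions with the matrix obtained from the
face type twistor in \cite[Sec.~3.2]{JKOS}.
The other blocks and families give elliptic deformations of all the $R$ matrices
listed at the beginning of Section \ref{sec:1}.
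For example, $n=1$ and $\ve_1=0$ gives elliptic deformations of the
$U_q(A^{(1)}_1)$ and $U_q(A^{(2)}_2)$ $R$ matrices of \cite{KO1}
on infinite dimensional modules.
\end{remark}

\section{Generalizations}\label{sec:gen}

So far $\hR$ has served as the intertwiner for the $L$ operators.
Since it solves (\ref{TE}), it can also be used as a layer.
Consider the formal series
\begin{equation}\label{self}
\mathrm{Tr}_3\bigl(z^{\oh_3}\zeta_0^{\od_3}\,\hR_{\alpha_1\beta_13}\,\zeta_1^{\od_3}\,
\hR_{\alpha_2\beta_23}\cdots\zeta_{n-1}^{\od_3}\,\hR_{\alpha_n\beta_n3}\bigr),
\end{equation}
where $\alpha_i,\beta_i$ label the factors of $\hF^{\otimes n}\otimes\hF^{\otimes n}$.

\begin{proposition}
As a function of $z$, (\ref{self}) satisfies the ordinary Yang-Baxter equation
for every $n$ and every $\zeta_0,\ldots,\zeta_{n-1}$.
\end{proposition}

\begin{proof}
The series preserves the total degree and each $\oh_{\alpha_i}+\oh_{\beta_i}$,
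so it has finite blocks.
Repeat the proof of Proposition \ref{pr:dybe} with (\ref{TE}) in place of (\ref{dyn}).
This is possible because $\hR_{456}$ is invertible and commutes with
$x^{\oh_4}(xy)^{\oh_5}y^{\oh_6}$ and with $\od_4+\od_5+\od_6$.
\end{proof}

We close with three problems that are not settled here.

\begin{enumerate}
\item Find the algebra for which (\ref{self}) is an intertwiner.
The extra grading suggests a quantum toroidal algebra of type $A$.

\item Decide whether the vertex type matrices of Baxter and Belavin arise from $\hR$.
Their twistor \cite{JKOS} involves a rotation of the Dynkin diagram, which would
displace the layers from one mode to the next. The formula (\ref{Str}) does not cover this.

\item Extend Theorem \ref{th:3d} to the 3d reflection equation \cite{Ku2},
using the lines of the affine root system of type $C_2$ in Step 1.
This should lead to matrix product formulas for elliptic $K$ matrices.
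\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABRR} D.~Arnaudon, E.~Buffenoir, E.~Ragoucy and Ph.~Roche,
Universal solutions of quantum dynamical Yang-Baxter equations,
Lett. Math. Phys. {\bf 44} (1998) 201--214.

\bibitem{BMOS} V.~V.~Bazhanov, V.~V.~Mangazeev, Y.~Okada and S.~M.~Sergeev,
An elliptic parameterisation of the Zamolodchikov model, arXiv:1212.6800.

\bibitem{BS} V.~V.~Bazhanov and S.~M.~Sergeev,
Zamolodchikov's tetrahedron equation and hidden structure of quantum groups,
J. Phys. A {\bf 39} (2006) 3295--3310.

\bibitem{EV1} P.~Etingof and A.~Varchenko,
Solutions of the quantum dynamical Yang-Baxter equation and dynamical quantum groups,
Commun. Math. Phys. {\bf 196} (1998) 591--640.

\bibitem{EV2} P.~Etingof and A.~Varchenko,
Dynamical Weyl groups and applications, Adv. Math. {\bf 167} (2002) 74--127.

\bibitem{Fe} G.~Felder,
Conformal field theory and integrable systems associated to elliptic curves,
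Proc. ICM Z\"urich 1994, Birkh\"auser (1995) 1247--1255.

\bibitem{FR} I.~B.~Frenkel and N.~Yu.~Reshetikhin,
Quantum affine algebras and holonomic difference equations,
Commun. Math. Phys. {\bf 146} (1992) 1--60.

\bibitem{Fr} C.~Fr{\o}nsdal, Quasi-Hopf deformations of quantum groups,
Lett. Math. Phys. {\bf 40} (1997) 117--134.

\bibitem{JKOS} M.~Jimbo, H.~Konno, S.~Odake and J.~Shiraishi,
Quasi-Hopf twistors for elliptic quantum groups,
Transform. Groups {\bf 4} (1999) 303--327.

\bibitem{KV} M.~M.~Kapranov and V.~A.~Voevodsky,
2-Categories and Zamolodchikov tetrahedra equations,
Proc. Sympos. Pure Math. {\bf 56} (1994) 177--259.

\bibitem{KaS} D.~Kazhdan and Y.~Soibelman,
Representations of the quantized function algebras, 2-categories and
Zamolodchikov tetrahedra equation,
The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser (1993) 163--171.

\bibitem{Ku1} A.~Kuniba,
Tetrahedron equation and quantum $R$ matrices for $q$-oscillator representations
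mixing particles and holes, arXiv:1803.01586.

\bibitem{Ku2} A.~Kuniba, {\it Quantum Groups in Three-Dimensional Integrability},
Springer (2022).

\bibitem{KO1} A.~Kuniba and M.~Okado,
Tetrahedron equation and quantum $R$ matrices for infinite dimensional modules of
$U_q(A^{(1)}_1)$ and $U_q(A^{(2)}_2)$, arXiv:1308.6473.

\bibitem{KO2} A.~Kuniba and M.~Okado,
Tetrahedron equation and quantum $R$ matrices for $q$-oscillator representations of
$U_q(A^{(2)}_{2n})$, $U_q(C^{(1)}_n)$ and $U_q(D^{(2)}_{n+1})$, arXiv:1311.4258.

\bibitem{KOS} A.~Kuniba, M.~Okado and S.~Sergeev,
Tetrahedron equation and generalized quantum groups, arXiv:1503.08536.

\bibitem{KS} A.~Kuniba and S.~Sergeev,
Tetrahedron equation and quantum $R$ matrices for spin representations of
$B^{(1)}_n$, $D^{(1)}_n$ and $D^{(2)}_{n+1}$, arXiv:1203.6436.

\bibitem{Ma} Yu.~I.~Manin, {\it Quantum Groups and Non-Commutative Geometry},
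CRM, Montr\'eal (1988).

\bibitem{Mo} A.~A.~de Moura,
Elliptic dynamical $R$-matrices from the monodromy of the $q$-Knizhnik-Zamolodchikov
equations for the standard representation of $U_q(\widetilde{sl}_{n+1})$,
arXiv:math/0112145.

\bibitem{Se} S.~Sergeev,
On algebraic structures underlying the rational Kashiwara-Miwa-type models,
arXiv:2508.12537.

\bibitem{Zam} A.~B.~Zamolodchikov,
Tetrahedra equations and integrable systems in three-dimensional space,
Sov. Phys. JETP {\bf 52} (1980) 325--336.

\end{thebibliography}
\end{document}
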